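\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\tm}{T_{\rm max}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Classical solvability, stabilization under strong attraction\\
and periodic solutions in a predator-prey model\\
with population flux by attractive transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper deals with the Neumann problem for
\[
\left\{\begin{array}{l}
u_t=\nabla\cdot\big[d_1\nabla u+\chi v^2\nabla(\frac uv)\big]+u(m_1-u+av),\\[1mm]
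v_t=d_2\Delta v+v(m_2-bu-v)
\end{array}\right.
\]
in smoothly bounded domains $\Omega\subset\R^n$. Heihoff and Yokota obtained classical solutions for $n=2$, weak solutions for $n=3$, and stabilization for small $\chi$. We show that solutions are global, classical and bounded in every dimension. In the coexistence case $m_2>bm_1$, we prove that all positive solutions converge to the constant equilibrium also for every sufficiently \emph{large} $\chi$. Under weak predation and for $d_1\ge d_2$, they converge for every $\chi$. Unconditional stabilization, however, is false: for each $n\ge2$ we construct positive time-periodic solutions in both the coexistence and the prey-extinction case. In the latter case they exist for all large $\chi$, with $m_2/(bm_1)$ arbitrarily close to $1$.

\medskip\noindent
{\bf Key words:} predator-prey model; attractive transitional flux; boundedness; large time behavior; periodic solutions\\
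{\bf MSC 2020:} 35B40 (primary); 35B10, 35B53, 35K51, 92D25 (secondary)
\end{abstract}

\section{Introduction}\label{intro}

A population that moves towards its food can level out spatial differences, but it can also concentrate. Which tendency prevails far from equilibrium cannot be read off from a linearization. Global results on taxis systems therefore tend to treat directed motion as a perturbation of random diffusion, and so require it to be weak. Here we study a predator-prey system in which strong directed motion can be analyzed as well.

\head{Problem}
The model of Oeda and Kuto \cite{OK} describes predators of density $u$ whose transition probability depends on the prey density $v$ at the point of arrival (see \cite{OL}). In a bounded domain $\Omega\subset\R^n$, $n\ge1$, with smooth boundary, it leads to
\begin{equation}\label{prob}
\left\{\begin{array}{ll}
u_t=\nabla\cdot\big((d_1+\chi v)\nabla u-\chi u\nabla v\big)+u(m_1-u+av), & x\in\Omega,\ t>0,\\[1mm]
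v_t=d_2\Delta v+v(m_2-bu-v), & x\in\Omega,\ t>0,\\[1mm]
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega.
\end{array}\right.
\end{equation}
We fix a finite exponent $p_0>\max\{n,2\}$ and assume that
\begin{equation}\label{ass}
d_1,d_2,m_1,\chi,a,b>0,\qquad m_2\in\R,\qquad 0\le u_0,v_0\in W^{1,p_0}(\Omega)\setminus\{0\}.
\end{equation}
All positive solutions of the kinetic ODE tend to $(u_*,v_*)$, where
\[
v_*:=\frac{(m_2-bm_1)_+}{1+ab},\qquad u_*:=m_1+av_*.
\]
Accordingly, one speaks of the \emph{coexistence case} if $m_2>bm_1$ and of the \emph{prey-extinction case} otherwise.

\head{Related works}
The closest earlier work is that of Heihoff and Yokota \cite{HY}. They constructed global bounded classical solutions of \eqref{prob} for $n=2$ and global weak solutions for $n=3$. For data with integrable logarithms they proved convergence to $(u_*,v_*)$ under the condition
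\begin{equation}\label{small}
\chi^2<\frac{4d_1d_2}{b\,m_{2+}u_*}\Big(\frac{av_*}{m_{2+}}+\frac4b\Big),\qquad m_{2+}:=\max\{m_2,0\},
\end{equation}
which is void if $m_2\le0$. For $n=3$ this convergence takes place in $L^1\times L^p$ and outside a null set of times. To our knowledge, these have remained the best results for \eqref{prob}. Later work on this flux concerns protection zones \cite{KO} and a cooperative model, for which Kato and Kuto \cite{KK} proved boundedness when $d_1=d_2$, $n\le3$, $\Omega$ is convex and cooperation is weak, and stabilization if moreover the random diffusion is large. For steady states it is known that a strong flux can force the two densities to become proportional (\cite{OK}, \cite{AK}).

For ordinary prey-taxis, linearized analysis indicates that taxis counteracts pattern formation \cite{LHL}, whereas the global stability result for the coexistence state in \cite{JW} requires the taxis to be weak. Concerning regularity, Shi, Wang and Yang \cite{SWY} recently proved global classical solvability in all dimensions for the consumption system $u_t=\Delta u-\nabla\cdot(u\nabla v)$, $v_t=\Delta v-uv$, with bounds on finite time intervals. Their theorem covers neither prey-dependent diffusion nor the kinetics in \eqref{prob}.

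\head{Purpose}
We answer the following three questions.
\begin{enumerate}
\item[1)] Are the solutions of \eqref{prob} classical and bounded in every dimension?
\item[2)] Do they stabilize when $\chi$ is large?
\item[3)] Do they stabilize without any condition on the parameters?
\end{enumerate}

\head{Main results}
The answer to the first question is affirmative.

\begin{theo}\label{theo_global}
Let $n\ge1$ and assume \eqref{ass}. Then \eqref{prob} has a unique global classical solution with
$u,v\in C^0([0,\infty);W^{1,p_0}(\Omega))\cap C^{2,1}(\bom\times(0,\infty))$. It is positive for $t>0$ and satisfies
\[
\sup_{t>0}\|(u,v)(\cdot,t)\|_{L^\infty(\Omega)}+\sup_{t>1}\|(u,v)(\cdot,t)\|_{C^2(\bom)}<\infty.
\]
\end{theo}

Our principal positive result is part (i) of the next theorem.

\begin{theo}\label{theo_stab}
Let $n\ge1$ and assume \eqref{ass}. Then
\[
u(\cdot,t)\to u_*\quad\text{and}\quad v(\cdot,t)\to v_*\quad\text{in }C^2(\bom)\quad\text{as }t\to\infty
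\]
in each of the following situations.
\begin{enumerate}
\item[\rm(i)] $m_2>bm_1$ and $d_1+\chi\ge K$, where $K>0$ is a constant depending only on $\Omega,d_2,m_1,m_2,a,b$.
\item[\rm(ii)] $\chi>0$ is arbitrary, $d_1\ge d_2$, and either $m_2\le bm_1$ and $b\le1$, or $m_2>bm_1$ and $b\le\min\{\frac12,\frac1a\}$.
\item[\rm(iii)] Condition \eqref{small} holds.
\end{enumerate}
\end{theo}

In the coexistence case, stabilization can thus fail only for $\chi$ in a compact subset of $(0,\infty)$ that does not depend on the initial data. It can indeed fail there, so that the answer to the third question is negative.

\begin{theo}\label{theo_per}
There is $\rho_0>1$ with the following property. Let $n\ge2$, $a,m_1>0$ and $\rho\in(0,\rho_0)$. Let $b$ be sufficiently large and $m_2:=bm_1/\rho$. Then there exist a smoothly bounded domain $\Omega\subset\R^n$ and numbers $d_1=2d_2>0$, $\chi>0$ such that \eqref{prob} has a positive time-periodic classical solution which is neither stationary nor spatially homogeneous.

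If $\rho>1$, then $\Omega$, $d_1$ and $d_2$ can be chosen so that such a solution exists for every sufficiently large $\chi$.
\end{theo}

The values $\rho<1$ belong to the coexistence case. For $\rho\ge1$, the prey survives although it dies out whenever \eqref{small} holds. The last assertion shows that the threshold in Theorem \ref{theo_stab} (i) is optimal: the hypothesis $m_2>bm_1$ cannot be relaxed to $m_2>\theta bm_1$ for any $\theta<1$. We do not decide whether (i) extends to $m_2=bm_1$, nor whether stabilization can fail in convex domains or for large $\rho$.

\head{Main ideas}
Section \ref{sec_pre} collects the local theory. In Section \ref{sec_glob}, the rescaling method of Gidas and Spruck \cite{GS} reduces Theorem \ref{theo_global} to a Liouville theorem. To prove the latter, we use the heat kernel to see that $v$ is almost constant on large scales, and then transfer this smallness to smaller scales. The same two ingredients, applied near a possible singular point, underlie \cite{SWY}. In our setting the term $-u^2$ takes the place of the entropy estimates used there.

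Section \ref{sec_stab} rests on an identity particular to this flux. If $\sigma$ is a multiple of $d_1-d_2+\chi v$, then the full cross-diffusion operator dissipates $\int_\Omega\sqrt{u^2+\sigma^2}$, at a rate that grows with $d_1+\chi$. We combine this quantity with $\int_\Omega\log v$ into a functional that measures only spatial inhomogeneity. Unlike in the classical theory of large diffusion \cite{CHS}, the prey may diffuse slowly, and the gain from large $\chi$ degenerates where $v$ is small. A logarithmic cut-off overcomes this without any pointwise bound for $u$ that is uniform in $\chi$.

In Section \ref{sec_per} we consider two large patches joined through two small ones. At large amplitude, the small patches turn the damping of the oscillation between the large ones into amplification, and this creates a limit cycle. We transfer the cycle to a domain with three narrow necks. Reductions of this kind are known for semilinear systems from the work of Morita and Jimbo \cite{MJ}. For our quasilinear system we give a direct argument.

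\section{Preliminaries. Local solutions and regularity}\label{sec_pre}

Throughout the paper we write
\[
V:=d_1+\chi v,\qquad f:=m_1-u+av,\qquad g:=m_2-bu-v,\qquad \av{\varphi}:=\frac1{|\Omega|}\int_\Omega\varphi,
\]
so that the system becomes
\begin{equation}\label{nondiv}
u_t=V\Delta u-u\Delta V+uf,\qquad v_t=d_2\Delta v+vg.
\end{equation}
Further notation is local to the section in which it is introduced.

\begin{lem}\label{lem_loc}
Assume \eqref{ass}. Then \eqref{prob} has a unique maximal classical solution with
$u,v\in C^0([0,\tm);W^{1,p_0}(\Omega))\cap C^{2,1}(\bom\times(0,\tm))$.
It is positive for $t>0$ and satisfies $v\le\max\{\|v_0\|_{L^\infty(\Omega)},m_2\}$. If $\tm<\infty$, then $u$ is unbounded. The solution depends continuously in $W^{1,p_0}(\Omega)$ on the time, the data and the coefficients of the reaction terms.
\end{lem}
\proof
The diffusion matrix is triangular with positive diagonal. By Amann's theory \cite[Theorems 14.4, 14.6 and 15.5]{Am}, such a system generates a local semiflow of classical solutions in $W^{1,p_0}$, and solutions bounded in $L^\infty$ are global. Coefficients of the reaction terms may be regarded as additional unknowns solving the heat equation with constant data. Positivity and the bound for $v$ follow from the maximum principle.
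\qed

\begin{lem}\label{lem_reg}
Let $L,\tau>0$. There is $C>0$ such that every classical solution with $0\le u,v\le L$ in $\Omega\times(t-2\tau,t]$ is bounded by $C$ in $C^{\frac52,\frac54}(\bom\times[t-\tau,t])$. The constant is uniform when the coefficients of the quadratic reaction terms vary in a bounded set and when $\Omega$ is dilated by a factor $\ge1$.
\end{lem}
\proof
We apply the local interior and boundary estimates of linear parabolic theory \cite[Chapter IV]{LSU} on shrinking cylinders. The second equation in \eqref{nondiv} bounds $v$ locally in $W^{2,1}_q$ for all $q<\infty$. Hence $u_t-V\Delta u=u(f-\chi\Delta v)$ has a H\"older continuous coefficient and a right-hand side bounded in $L^q_{\rm loc}$, which bounds $u$ locally in $W^{2,1}_q$. Schauder estimates now apply, first to $v$ and then to $u$. The boundary charts remain uniformly smooth under dilation.
\qed

\section{Global existence and boundedness}\label{sec_glob}

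\subsection{A Liouville theorem}

Let $u,v\in C^{2,1}(\R^n\times(-\infty,0])$ be bounded nonnegative functions solving
\begin{equation}\label{anc}
u_t=V\Delta u-u\Delta V-u^2,\qquad v_t=d_2\Delta v-buv.
\end{equation}
We put $M:=\sup v$, $Q_r:=B_r(0)\times(-r^2,0)$ and
\[
A(r):=\frac1{r^{n}}\iint_{Q_r}u,\qquad U(r):=A(r)+\frac1{r^{n-2}}\iint_{Q_r}u^2,\qquad W(r):=\frac1{r^{n}}\iint_{Q_r}|\nabla v|^2.
\]
In this subsection, constants depend only on $n,d_1,d_2,\chi,b,M$, and not on $\sup u$. Since $(r^2u,v)(rx,r^2t)$ again solves \eqref{anc}, inequalities between these quantities need only be verified for $r=1$. We denote by $\Gamma$ the fundamental solution of $\partial_t-d_2\Delta$. We also fix a smooth cut-off function $\eta$ which equals $1$ on $Q_{1/2}$ and vanishes near the parabolic boundary of $Q_1$.

If $\tau\in(-1,0]$ and $\zeta$ vanishes near that boundary, then
\begin{equation}\label{test}
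\int u\zeta\,\Big|_{t=\tau}+\int_{-1}^\tau\!\int u^2\zeta=\int_{-1}^\tau\!\int u\,\big(\zeta_t+V\Delta\zeta+2\nabla V\cdot\nabla\zeta\big).
\end{equation}
For $\zeta=\eta^4$, Young's inequality gives $\iint u^2\eta^4\le C\iint u\eta^2+CW(1)$. The first term on the right can either be bounded by $CA(1)$ or be absorbed at the cost of a constant. Therefore
\begin{equation}\label{cacc}
U(r/2)\le C\min\{A(r),1\}+CW(r)\qquad\text{for all }r>0.
\end{equation}

\begin{lem}\label{lem_large}
If $M>0$, then $U(r)+W(r)\to0$ as $r\to\infty$.
\end{lem}
\proof
Testing the second equation with $v\eta^2$ yields $W(r)\le C$, and hence $U(r)\le C$ for all $r$ by \eqref{cacc}. The function $h:=M-v\ge0$ satisfies $h_t=d_2\Delta h+buv$ and $\inf h=0$. We claim that
\[
H(r):=r^{-n-2}\iint_{Q_r}h+r^{-n}\iint_{Q_r}uv\to0\qquad\text{as }r\to\infty.
\]
Given $\eps>0$, pick $(x_0,t_0)$ with $h(x_0,t_0)\le\eps$. For all $s<t_0$, Duhamel's formula shows that
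\[
\int\Gamma(x_0-y,t_0-s)h(y,s)\,dy+b\int_s^{t_0}\!\!\int\Gamma(x_0-y,t_0-t)(uv)(y,t)\,dy\,dt\le\eps.
\]
Let $\kappa\in(0,1)$. For large $r$ we have $\Gamma(x_0-y,t_0-t)\ge c(\kappa)r^{-n}$ on $B_r\times(-r^2,-\kappa r^2)$, so this set contributes at most $C(\kappa)\eps$ to $H(r)$. The rest of $Q_r$ contributes at most $C\sqrt\kappa$, because $h\le M$ and $U(r)\le C$. The claim follows on letting $r\to\infty$, $\eps\to0$ and $\kappa\to0$, in this order.

By the Cauchy--Schwarz inequality, $r^{-n}\iint_{Q_r}uh\le CH(r)^{1/2}$. As $Mu=uv+uh$, we obtain $A(r)\to0$. Testing the equation for $h$ with $h\eta^2$ gives $W(r/2)\le CH(r)+CH(r)^{1/2}\to0$. Now \eqref{cacc} completes the proof.
\qed

\begin{lem}\label{lem_decay}
There exist $\theta\in(0,1)$, $q\in(1,2)$ and $C_1>0$ such that for all $r>0$,
\[
U(\theta r)\le\tfrac14U(r)+C_1W(r),\qquad W(\theta r)\le\tfrac14W(r)+C_1U(r)^{2/q}.
\]
\end{lem}
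\proof
Let $r=1$, $\vartheta\in(0,\frac14]$ and $\tau\in(-\vartheta^2,0]$. Let $\overline V(t)$ be the mean of $V(\cdot,t)$ over $B_1$, and set
\[
G(x,t):=S(t)^{-n/2}e^{-|x|^2/(4S(t))},\qquad S(t):=\vartheta^2+\int_t^\tau\overline V\qquad(t\le\tau).
\]
Then $G_t+\overline V\Delta G=0$, and outside $Q_{1/2}$ both $G$ and $\nabla G$ are bounded independently of $\vartheta$. Thus $\zeta:=G\eta$ satisfies
\[
|\zeta_t+V\Delta\zeta+2\nabla V\cdot\nabla\zeta|\le C+C(\vartheta)\big(|V-\overline V|+|\nabla v|\big).
\]
From \eqref{test} and Poincar\'e's inequality in $B_1$ we infer that
\[
\vartheta^{-n}\int_{B_\vartheta}u(\cdot,\tau)\le CA(1)+C(\vartheta)\sqrt{U(1)W(1)}\le CU(1)+C(\vartheta)W(1).
\]
We integrate in $\tau$ and use \eqref{cacc} together with $W(\vartheta)\le\vartheta^{-n}W(1)$. This results in
\begin{equation}\label{dec1}
U(\vartheta/2)\le C\vartheta^2U(1)+C(\vartheta)W(1).
\end{equation}
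Next let $w:=-b\,\Gamma*(uv{\bf 1}_{Q_1})$. Since $\nabla\Gamma\in L^p(\R^n\times(0,1))$ for $1\le p<\frac{n+2}{n+1}$, Young's convolution inequality provides $q\in(1,2)$ with
\[
\|\nabla w\|_{L^2(Q_1)}^2\le C\|u\|_{L^q(Q_1)}^2\le CU(1)^{2/q},
\]
where we used $u^q\le u+u^2$. The gradient of $v-w$ is caloric in $Q_1$, so its supremum over $Q_{1/2}$ is controlled by its norm in $L^2(Q_1)$. Hence
\[
W(\vartheta/2)\le C\vartheta^2W(1)+C(\vartheta)U(1)^{2/q}.
\]
In view of \eqref{dec1}, it suffices to fix $\vartheta$ small and put $\theta:=\vartheta/2$.
\qed

\begin{lem}\label{lem_liou}
We have $u\equiv0$.
\end{lem}
\proof
If $M=0$, then $u_t=d_1\Delta u-u^2$, and comparison gives $u(\cdot,t)\le(t-s)^{-1}$ for all $s<t$. If $M>0$, let $E:=U+4C_1W$. Since $2/q>1$, Lemma \ref{lem_decay} yields $\eps_1>0$ such that $E(r)\le\eps_1$ implies $E(\theta r)\le\frac12E(r)$. For fixed $r$ and all large $j$ we have $E(\theta^{-j}r)\le\eps_1$ by Lemma \ref{lem_large}. Thus $E(r)\le2^{-j}\eps_1$, and so $E\equiv0$.
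\qed

\subsection{Exclusion of blow-up}

\proofof{Theorem \ref{theo_global}}
Suppose that $u$ is unbounded on $\Omega\times(0,\tm)$. Then there are $x_k\in\bom$ and $t_k\to\tm$ with $N_k:=u(x_k,t_k)=\max_{\bom\times[0,t_k]}u\to\infty$. The functions
\[
(u_k,v_k)(y,s):=(N_k^{-1}u,\,v)\big(x_k+N_k^{-1/2}y,\ t_k+N_k^{-1}s\big),\qquad -N_kt_k<s\le0,
\]
are uniformly bounded, and $u_k(0,0)=1$. They solve \eqref{anc} up to the additional terms $N_k^{-1}u_k(m_1+av_k)$ and $N_k^{-1}v_k(m_2-v_k)$.

By Lemma \ref{lem_reg}, a subsequence converges locally to a bounded nonnegative classical solution of \eqref{anc} for $s\le0$, either in $\R^n$ or in a half-space with Neumann conditions. In the second case we extend it to $\R^n$ by even reflection. Its first component equals $1$ at the origin, contrary to Lemma \ref{lem_liou}. Hence $u$ is bounded, and Lemmas \ref{lem_loc} and \ref{lem_reg} give the theorem.
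\qed

\section{Stabilization}\label{sec_stab}

Let $(u,v)$ be the solution from Theorem \ref{theo_global}. We denote by $\mathcal K$ the set of all limits in $C^{2,1}_{\rm loc}(\bom\times\R)$ of sequences $(u,v)(\cdot,t_k+\cdot)$ with $t_k\to\infty$. By Lemma \ref{lem_reg}, $\mathcal K$ is a nonempty compact set of entire solutions that is invariant under time shifts, and it suffices to prove that $\mathcal K=\{(u_*,v_*)\}$. Comparison with logistic equations shows that
\begin{equation}\label{event}
\limsup_{t\to\infty}\|v(\cdot,t)\|_{L^\infty(\Omega)}\le m_{2+},\qquad \limsup_{t\to\infty}\av{u}\le m_1+am_{2+}.
\end{equation}
We abbreviate $I:=\av{|\nabla\log v|^2}$.

\subsection{Persistence}

The point of the first lemma is that its constant does not involve $d_1$ or $\chi$.

\begin{lem}\label{lem_pers}
Let $m_2>bm_1$. There is $\Lambda\ge1$, depending only on $\Omega,d_2,m_1,m_2,a,b$, such that for all sufficiently large $t$,
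\begin{equation}\label{absorb}
v\le\Lambda,\qquad\av{u}\le\Lambda,\qquad\av{\log v}\ge-\Lambda.
\end{equation}
\end{lem}
\proof
The first two bounds follow from \eqref{event}. For large $t$, the function $y:=\av{\log v}-\frac b{m_1}\av{u}$ satisfies
\begin{align*}
y'&=d_2I+m_2-bm_1+\frac b{m_1}\av{(u-m_1)^2}-\av{v}-\frac{ab}{m_1}\av{uv}\\
&\ge d_2I+m_2-bm_1-c_1\av{v},
\end{align*}
because $auv\le(u-m_1)^2+\frac{a^2}4v^2+am_1v$. Suppose that $l:=-\av{\log v}>0$. By the inequalities of Chebyshev and Poincar\'e, the set $\{\log v>-l/2\}$ has measure at most $CI/l^2$. Hence $\av{v}\le e^{-l/2}+c_2I/l^2$. As $\av{u}$ is bounded, we find $c_3>0$ such that $y'\ge\frac12(m_2-bm_1)$ whenever $y\le-c_3$. Thus $\av{\log v}\ge y\ge-c_3$ eventually.
\qed

\begin{lem}\label{lem_pos}
The first components of the elements of $\mathcal K$ have a common positive lower bound. If $m_2>bm_1$, the same is true of the second components.
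\end{lem}
\proof
Since $\nabla u$ is bounded for $t\ge1$, smallness of $\av{u}$ implies $u\le m_1/2$ and therefore $\av{u}'>0$. Hence $\inf_{t\ge1}\av{u}>0$. If $m_2>bm_1$, then eventually $\av{v}\ge e^{-\Lambda}$ by \eqref{absorb} and Jensen's inequality. The strong maximum principle for \eqref{nondiv} shows that the components in question are positive on $\bom\times\R$. Compactness and shift invariance make this uniform.
\qed

\subsection{An eventual energy inequality for large $d_1+\chi$}

In this subsection, $m_2>bm_1$, and $t$ is so large that \eqref{absorb} holds. All constants depend only on $\Omega,d_2,m_1,m_2,a,b$. We set
\[
D:=d_1+\chi,\qquad\mu:=\frac\chi D\in(0,1),\qquad\omega:=\frac{d_2}D,\qquad\sigma:=\frac{V-d_2}D=\mu v+1-\mu-\omega
\]
and assume that $\omega\le\frac12e^{-\Lambda}$. Then
\begin{equation}\label{sig}
\min\{v,1\}-\omega\le\sigma\le\Lambda,\qquad\mu v\le\sigma+\omega,\qquad\av{\sigma}\ge\tfrac12e^{-\Lambda}.
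\end{equation}
In particular, $\lambda:=\av{u}/\av{\sigma}\le C$. The functions
\[
X:=u-\lambda\sigma,\qquad Y:=v-\av{v}
\]
have mean zero, and $u=\av{u}+X+\lambda\mu Y$ and $\sigma=\av{\sigma}+\mu Y$. Finally, we introduce
\[
Z:=(u,\sigma),\quad e:=\frac Z{|Z|},\quad e_0:=\frac{\av{Z}}{|\av{Z}|}=\frac{(\lambda,1)}{\sqrt{1+\lambda^2}},\quad R:=(uf,\mu vg),\quad J:=\av{V|Z||\nabla e|^2}.
\]
Our energy will be built from the two Jensen defects
\[
E_1:=\av{|Z|}-|\av{Z}|\ge0,\qquad E_2:=\log\av{v}-\av{\log v}\ge0.
\]

\begin{lem}\label{lem_id}
There are $c_1,c_2>0$ such that
\[
E_1'=-J+\av{(e-e_0)\cdot R},\qquad E_2'\le-d_2I-c_1\av{Y^2}+c_2\av{X^2}.
\]
\end{lem}
\proof
Write $e=(\cos\vartheta,\sin\vartheta)$ with $|\vartheta|<\frac\pi2$, so that $u\nabla\sigma-\sigma\nabla u=|Z|^2\nabla\vartheta$. Since $V=d_2+D\sigma$, the system reads
\[
Z_t=d_2\Delta Z-D\,\nabla\cdot(|Z|^2\nabla\vartheta)\,(1,0)+R.
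\]
Multiplying by $e$ and integrating by parts, we obtain
\[
\av{|Z|}'=-d_2\av{|Z||\nabla\vartheta|^2}-D\av{\sigma|Z||\nabla\vartheta|^2}+\av{e\cdot R}=-J+\av{e\cdot R}.
\]
As $|\av{Z}|'=e_0\cdot\av{R}$, the identity follows. Moreover,
\[
E_2'=-d_2I+\frac{\av{Yg}}{\av{v}}=-d_2I-\frac{(1+b\lambda\mu)\av{Y^2}+b\av{XY}}{\av{v}},
\]
and it remains to use Young's inequality and $e^{-\Lambda}\le\av{v}\le\Lambda$.
\qed

We next show that large values of $X$ contribute to $E_1'$ with a favorable sign.

\begin{lem}\label{lem_react}
There are $c_3,c_4>0$ such that, with $X_1:=\min\{|X|,1\}$,
\[
\av{(e-e_0)\cdot R}\le-c_3\av{X^2}+c_4\av{X_1^2+X_1|Y|+\omega Y^2}.
\]
\end{lem}
\proof
At a fixed time, we regard $P:=(e-e_0)\cdot R$ as a function of the two real variables $X$ and $Y$. On the square $|X|,|Y|\le\frac14e^{-\Lambda}$ we have $\sigma\ge\frac14e^{-\Lambda}$. There $P$ is uniformly bounded in $C^2$ and vanishes for $X=0$. With the bounded number $\ell:=\partial_XP(0,0)$, we thus have on this square
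\begin{equation}\label{P1}
|P-\ell X|\le C|X|(|X|+|Y|)+C\omega(X^2+Y^2).
\end{equation}
Outside the square we consider only values attained by the solution, for which $X\ge-\lambda\Lambda$. The first component of $e_0$ is bounded away from $1$, while that of $e$ tends to $1$ uniformly as $X\to\infty$. For large $X$ it follows that $P\le-cu^2+Cu$ with some $c>0$. Hence there are $L_0,c_3>0$ such that
\begin{equation}\label{P2}
P-\ell X\le-c_3X^2\qquad\text{if }|X|\ge L_0.
\end{equation}
Let now $|X|\le L_0$. Then $|R|\le C(u+\mu v)\le C(|Z|+\omega)$ by \eqref{sig}. If $\sigma>0$, the vector $\sigma(\lambda,1)$ has direction $e_0$, whence
\[
|Z||e-e_0|\le2|Z-\sigma(\lambda,1)|=2|X|.
\]
If $\sigma\le0$, then $|Z|\le u+\omega\le X+\omega$. In both cases $|P|\le C(|X|+\omega)$. Since $|X|+|Y|$ is bounded below outside the square, \eqref{P1} holds whenever $|X|\le L_0$. We integrate \eqref{P1} and \eqref{P2} and use $\av{\ell X}=0$.
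\qed

It remains to control $\av{X_1^2}$ by $J$, although the weight in $J/D$ degenerates for small $v$.

\begin{lem}\label{lem_poin}
For each $\eps>0$ there is $C(\eps)>0$ such that $D\ge C(\eps)$ implies
\[
\av{X_1^2}\le\eps I+\eps\av{X^2}+\frac{C(\eps)}DJ.
\]
\end{lem}
\proof
Let $L\ge\lambda$ be large, put $\delta:=e^{-L^2}$, and assume $\omega\le\delta^2/2$. Let $\eta$ equal $0$ where $v\le\delta^2$, equal $1$ where $v\ge\delta$, and be affine in $\log v$ in between. Then $|\nabla\eta|\le L^{-2}|\nabla\log v|$. On $\{v>\delta^2\}$ we have
\[
|Z|\ge\sigma\ge\tfrac12\delta^2,\qquad V\ge D\delta^2,\qquad|\nabla(X/\sigma)|=(1+u^2/\sigma^2)|\nabla e|.
\]
The Lipschitz function $\varphi:=\eta\min\{X/\sigma,L\}$, understood to be $0$ where $\eta=0$, therefore satisfies $|\varphi|\le L$ and
\begin{equation}\label{gradphi}
\av{|\nabla\varphi|^2}\le\frac2{L^2}I+\frac{C(L)}DJ.
\end{equation}
We have $|\sigma\varphi-X|\le|X|$ everywhere, and $\sigma\varphi=X$ outside the set
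\[
\{v<L^{-1/2}\}\cup\{u>\tfrac12L^{1/2}\}.
\]
By \eqref{absorb}, this set has measure at most $C/\log L$. Since $\av{X}=0$, it follows that $\av{\sigma\varphi}^2\le\frac C{\log L}\av{X^2}$. The identity $\av{\sigma}\av{\varphi}=\av{\sigma\varphi}-\av{\sigma(\varphi-\av{\varphi})}$, together with \eqref{sig} and Poincar\'e's inequality, now gives
\begin{equation}\label{phi}
\av{\varphi^2}\le C\av{|\nabla\varphi|^2}+\frac C{\log L}\av{X^2}.
\end{equation}
Finally, $X_1^2\le\Lambda^2\varphi^2$ on $\{v\ge\delta\}$. On the complement we have $|\log v-\av{\log v}|\ge L^2-\Lambda$, so its measure is at most $CL^{-4}I$. The lemma follows from \eqref{gradphi} and \eqref{phi} on choosing $L$ large.
\qed

\proofof{Theorem \ref{theo_stab} (i)}
Let $\kappa:=(c_2+1)/c_3$, and let $D$ be so large that $\kappa c_4\omega\le c_1/2$. Lemmas \ref{lem_id} and \ref{lem_react} and Young's inequality yield $c_5>0$ with
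\[
(\kappa E_1+E_2)'\le-d_2I-\kappa J-\av{X^2}+c_5\av{X_1^2}.
\]
We apply Lemma \ref{lem_poin} with $c_5\eps=\min\{1,d_2/2\}$. This provides $K$, with the asserted dependence, such that for $D\ge K$ and all large $t$,
\[
(\kappa E_1+E_2)'\le-\frac{d_2}2I.
\]
Since the energy is nonnegative and $v$ is bounded, $\int_1^\infty\!\int_\Omega|\nabla v|^2<\infty$. Hence every element of $\mathcal K$ has a spatially constant second component. By Lemma \ref{lem_pos} and the second equation, the first component is spatially constant as well. Along such solutions, Volterra's function $u-u_*\log u+\frac ab(v-v_*\log v)$ has the derivative $-(u-u_*)^2-\frac ab(v-v_*)^2$. It attains its maximum over $\mathcal K$, and there this derivative vanishes. The maximum is therefore attained at the unique minimizer $(u_*,v_*)$, and $\mathcal K=\{(u_*,v_*)\}$.
\qed

\subsection{Weak predation and weak attraction}

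\proofof{Theorem \ref{theo_stab} (ii)}
In this proof $(u,v)$ ranges over $\mathcal K$, and extrema are taken over all elements of $\mathcal K$ and all points of $\bom\times\R$. They are attained by compactness and shift invariance. At an extremum, the Neumann condition ensures that the gradient vanishes and the Laplacian has the usual sign, even on $\partial\Omega$. Put $c:=(d_1-d_2)/\chi\ge0$, $s:=v+c$ and $z:=u/s$. Where $s>0$, a direct computation from \eqref{nondiv} gives
\begin{equation}\label{zeq}
z_t=\frac V{s^2}\nabla\cdot(s^2\nabla z)+z\Big(f-\frac vs\,g\Big).
\end{equation}

Let first $m_2\le bm_1$ and $b\le1$, and suppose that $\overline v:=\max v>0$. By Lemma \ref{lem_pos}, $s/u$ has a positive maximum, so $z$ has a positive minimum $\underline z$. Where $v=\overline v$, we have $g\ge0$ and thus $u<m_1$. Hence $\underline z(\overline v+c)<m_1$. Consequently $u<m_1$ also at a point where $z=\underline z$. At that point,
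\[
f-\frac vs\,g\ge\Big(1-\frac{bv}s\Big)(m_1-u)+av>0,
\]
which contradicts \eqref{zeq}. Thus $v\equiv0$ on $\mathcal K$. Evaluating $u_t=d_1\Delta u+u(m_1-u)$ at the extrema of $u$ then gives $u\equiv m_1$.

Let now $m_2>bm_1$ and $b\le\min\{\frac12,\frac1a\}$. Set $G:=\frac{m_2-v}{bs}$ and $z_*:=\frac{u_*}{v_*+c}$. Then
\[
g=bs(G-z),\qquad f=\frac{1+ab}b(v-v_*)+s(G-z),\qquad G-z_*=-\frac{(m_2+c)(v-v_*)}{bs(v_*+c)},
\]
and therefore
\[
f-\frac vs\,g=(s-bv)\big[(1-\gamma)(G-z_*)-(z-z_*)\big],\qquad\gamma:=\frac{(1+ab)(v_*+c)\,s}{(m_2+c)(s-bv)}.
\]
Since $0<v\le m_2$ on $\mathcal K$, our assumptions imply
\[
0<\gamma\le\frac{m_2-bm_1+(1+ab)c}{(1-b)m_2+c}<2.
\]
Let $N:=\max|z-z_*|$. We have $G\ge z$ at the maximum of $v$ and $G\le z$ at its minimum. As $G$ decreases in $v$, it follows that $|G-z_*|\le N$ everywhere. If $N>0$, then \eqref{zeq} at a point with $|z-z_*|=N$ gives $N\le|1-\gamma||G-z_*|<N$, which is absurd. Hence $z\equiv G\equiv z_*$, that is, $(u,v)\equiv(u_*,v_*)$.
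\qed

In view of Theorem \ref{theo_global}, the last part only requires the energy of \cite[Lemma 4.3]{HY}. We recall the computation.

\medskip
\proofof{Theorem \ref{theo_stab} (iii)}
Choose $m>m_{2+}$ such that \eqref{small} holds with $m$ in place of $m_{2+}$. Then $v\le m$ for large $t$. Let $k:=\frac ab+\frac{4v}{b^2m}$, and define $h\ge0$ by $h(v_*)=0$ and $h'(v)=k(v-v_*)/v$. Then
\begin{align*}
\frac d{dt}\int_\Omega\big(u-u_*\log u+h(v)\big)\le{}&-\int_\Omega\Big[u_*V\frac{|\nabla u|^2}{u^2}-\chi u_*\frac{\nabla u}u\cdot\nabla v+d_2h''|\nabla v|^2\Big]\\
&-\int_\Omega\big[(u-u_*)^2+(bk-a)(u-u_*)(v-v_*)+k(v-v_*)^2\big].
\end{align*}
The first integrand is nonnegative because $h''\ge\frac1{bm}(\frac{av_*}m+\frac4b)$. The second is uniformly positive definite because $(bk-a)^2\le4k-\frac{4a}b$. Thus $u-u_*$ and $v-v_*$ belong to $L^2(\Omega\times(1,\infty))$, and $\mathcal K=\{(u_*,v_*)\}$.
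\qed

\section{Time-periodic solutions}\label{sec_per}

We work with the Neumann problem for
\begin{equation}\label{scaled}
\left\{\begin{array}{l}
u_t=\mu\nabla\cdot\big((2\delta+v)\nabla u-u\nabla v\big)+\alpha u(\rho-u+\beta v),\\[1mm]
v_t=\mu\delta\Delta v+v\big(1-u-\frac{\alpha\beta}av\big).
\end{array}\right.
\end{equation}
If $\mu,\delta,\beta>0$, $\alpha=1/b$ and $m_2=bm_1/\rho$, then $\big(\frac{m_2}bu,\frac{\beta m_2}{ab}v\big)(x,m_2t)$ solves \eqref{prob} with
\begin{equation}\label{back}
d_1=2d_2=2\delta\mu m_2,\qquad\chi=\frac{ab\mu}\beta.
\end{equation}

\subsection{A limit cycle on four patches}

Let $M_1=M_4=\eps^{-2}$ and $M_2=M_3=1$. On a chain of four patches with these volumes, the counterpart of \eqref{scaled} is
\begin{equation}\label{ode}
\left\{\begin{array}{l}
M_iu_i'=\sum_{|j-i|=1}\big[(2\delta+v_i)u_j-(2\delta+v_j)u_i\big]+\alpha M_iu_i(\rho-u_i+\beta v_i),\\[2mm]
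M_iv_i'=\delta\sum_{|j-i|=1}(v_j-v_i)+M_iv_i\big(1-u_i-\frac{\alpha\beta}av_i\big).
\end{array}\right.
\end{equation}
For nonnegative parameters, its solutions in $(0,\infty)^8$ exist for all $t\ge0$. On this set we define
\[
m:=\sum_iM_i(u_i-1),\qquad k:=\exp\Big(\frac{\eps^2}2\sum_iM_i\log v_i\Big).
\]
If $\alpha=\delta=0$, then
\begin{equation}\label{cons}
m'=0,\qquad(\log k)'=-\frac{\eps^2}2m,
\end{equation}
so the six-dimensional manifolds $\mathcal L_k$ on which $m=0$ and $k$ is fixed are invariant.

\begin{lem}\label{lem_cycle}
Let $\alpha=\delta=0$. For small $\eps>0$ and $k$ near $1$, the flow on $\mathcal L_k$ has a hyperbolic periodic orbit $\gamma(k,\eps)$ which is of class $C^1$ in $k$. It crosses $\{u_1=u_4\}$ transversally, and $v_1-v_4$ changes sign along it. The time averages $S(k,\eps)$ of $\sum M_i(u_i-1)^2$ and $R(k,\eps)$ of $\eps^2\sum M_iu_iv_i$ over this orbit are of class $C^1$ up to $\eps=0$, and
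\[
S(k,0)=c_1k,\qquad R(k,0)=c_2k\qquad\text{with }c_1,c_2>0.
\]
\end{lem}
\proof
{\it Step 1: a slow-fast system.} We parametrize $\mathcal L_k$ by $(p,q,u_2,u_3,v_2,v_3)$ through
\[
u_{1,4}=1\mp\eps p-\tfrac{\eps^2}2(u_2+u_3-2),\qquad v_{1,4}=ke^{\pm q}(v_2v_3)^{-\eps^2/2}.
\]
With $F_j:=v_ju_{j+1}-v_{j+1}u_j$, system \eqref{ode} becomes
\[
q'=\eps p,\qquad p'=-\tfrac\eps2(F_1+F_3),\qquad u_j'=F_j-F_{j-1},\qquad v_j'=v_j(1-u_j)\qquad(j=2,3).
\]
For $\eps=0$, the last four equations have the equilibrium
\begin{equation}\label{crit}
u_2=u_3=1,\qquad v_{2,3}=k\big(\cosh q\pm\tfrac13\sinh q\big).
\end{equation}
Their linearization is $\tilde u'=-\mathsf{VA}\tilde u+\mathsf A\tilde v$, $\tilde v'=-\mathsf V\tilde u$, where $\mathsf V={\rm diag}(v_2,v_3)$ and $\mathsf A=\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$. With $s:=v_2+v_3$ and $w:=v_2v_3$, its characteristic polynomial is
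\[
\lambda^4+a_1\lambda^3+a_2\lambda^2+a_3\lambda+a_4=\lambda^4+2s\lambda^3+(2s+3w)\lambda^2+(10w-s^2)\lambda+3w.
\]
Since $\frac12<v_2/v_3<2$, we have $x:=s^2/w\in[4,\frac92)$. All coefficients are thus positive, and
\[
a_1a_2a_3-a_3^2-a_1^2a_4\ge4s^2a_3-a_3^2-12s^2w=w^2(-5x^2+48x-100)>0.
\]
By the Routh--Hurwitz criterion, all roots have negative real part.

Fenichel's theorem (\cite{Fe}, \cite{Jo}) asserts that a compact manifold of such equilibria persists for small $\eps$ as a locally invariant, exponentially attracting graph over the slow variables, of any prescribed finite smoothness in these variables and in $\eps$. We apply it over a large compact set of $(p,q,k)$, with $k'=0$. On the resulting graph, \eqref{crit} holds up to $O(\eps)$. Here and below, remainders may be differentiated as often as needed.

{\it Step 2: the reduced equation.} On the graph, $u_j-1$ is $\eps$ times a smooth function of the slow variables. Hence $u_j'=O(\eps^2)$ for $j=2,3$, so that $F_1,F_2,F_3$ agree up to $O(\eps^2)$. Since $v_2v_3=k^2(1+\frac89\sinh^2q)+O(\eps)$, we also have
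\[
u_2+u_3-2=-\big(\log(v_2v_3)\big)'=-\eps p\,\frac{16\sinh q\cosh q}{9+8\sinh^2q}+O(\eps^2).
\]
We insert this into the identity
\[
\sum_{j=1}^3F_j=v_1-v_4+(v_1-v_3)(u_2-1)+(v_2-v_4)(u_3-1)-v_2(u_1-1)+v_3(u_4-1),
\]
in which both $v_1-v_3$ and $v_2-v_4$ equal $\frac43k\sinh q+O(\eps)$. We obtain
\[
\sum_{j=1}^3F_j=2k\big(\sinh q+\eps p\,\phi(q)\big)+O(\eps^2),\qquad\phi(q):=\cosh q\;\frac{27-8\sinh^2q}{27+24\sinh^2q}.
\]
In the slow time $\eps t$, the flow on the graph is therefore
\begin{equation}\label{lienard}
\dot q=p,\qquad\dot p=-\frac{2k}3\big(\sinh q+\eps p\,\phi(q)\big)+O(\eps^2).
\end{equation}

{\it Step 3: the cycle.} We follow the classical Poincar\'e--Pontryagin method. The energy $E:=\frac{3p^2}{4k}+\cosh q$ satisfies $\dot E=-\eps p^2\phi(q)+O(\eps^2)$. The return map on $\{p=0,\ q>0\}$ is thus
\[
E\mapsto E-8\eps\sqrt{k/3}\,\mathcal M(E)+O(\eps^2),\qquad\mathcal M(E):=\int_0^{{\rm arcosh}\,E}\sqrt{E-\cosh q}\;\phi(q)\,dq.
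\]
On $(0,\infty)$ the function $\phi$ has exactly one zero $q_0$. It is positive before $q_0$ and tends to $-\infty$. Hence $\mathcal M>0$ on $(1,\cosh q_0]$, while $\mathcal M(E)/\sqrt E\to-\infty$ as $E\to\infty$. So $\mathcal M$ has a zero $E_0>\cosh q_0$, and there
\[
2\mathcal M'(E_0)=\int_0^{{\rm arcosh}\,E_0}\sqrt{E_0-\cosh q}\;\phi(q)\Big[\frac1{E_0-\cosh q}-\frac1{E_0-\cosh q_0}\Big]dq<0.
\]
We divide the displacement of the return map by $\eps$ and apply the implicit function theorem. This gives a cycle of \eqref{lienard} near $\{E=E_0\}$ which is of class $C^1$ in $(k,\eps)$ up to $\eps=0$. For small $\eps>0$ its multiplier exceeds $1$. The four multipliers transversal to the attracting graph have modulus less than $1$.

Finally, $\sum M_i(u_i-1)^2=2p^2+O(\eps^2)$ and $\eps^2\sum M_iu_iv_i=2k\cosh q+O(\eps)$. For $\eps=0$, the substitution $p=\sqrt k\,\hat p$ and a rescaling of time remove $k$ from \eqref{lienard} and from $E$. As $E_0$ does not depend on $k$, the formulae for $S(k,0)$ and $R(k,0)$ follow.
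\qed

We fix $\eps_0>0$ so small that Lemma \ref{lem_cycle} applies for $\eps\le\eps_0$, and that at $k=1$ we then have $S,R>0$ and $S_k/S,\,R_k/R\in(\frac12,\frac32)$. We define
\[
\rho_0:=1+\frac{\eps_0^2S(1,\eps_0)}{2+2\eps_0^2}.
\]
The next lemma uses the predator kinetics to remove the degeneracy caused by \eqref{cons}. To cover all $\rho$ at once, we let the constant $\beta$ depend on the initial point $\xi\in(0,\infty)^8$. Given $\beta_0,\kappa\ge0$, we write $y(t;\xi)$ for the solution of \eqref{ode} with $y(0;\xi)=\xi$ and
\begin{equation}\label{beta}
\beta=\beta(\xi):=\beta_0k(\xi)+\kappa.
\end{equation}

\begin{lem}\label{lem_deg}
Let $a>0$ and $\rho\in(0,\rho_0)$. There exist $\eps\in(0,\eps_0]$ and $\beta_0\ge0$, with $\beta_0=0$ if $\rho>1$, such that the following holds for every small $\alpha>0$. There are $\delta,\kappa_0>0$, a closed ball $B\subset(0,\infty)^8$ and a continuous function $\tau:B\to(0,\infty)$ such that for all $\kappa\in[0,\kappa_0]$, the map
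\[
P(\xi):=y(\tau(\xi);\xi)
\]
has no fixed point on $\partial B$ and satisfies $\deg({\rm id}-P,B,0)\ne0$. For each $\xi\in B$, the function $v_1-v_4$ takes both signs along $y([0,\tau(\xi)];\xi)$.
\end{lem}
\proof
For $\beta=\beta_0k$, the average of $\eps^2\sum M_iu_i(\rho-u_i+\beta v_i)$ over $\gamma(k,\eps)$ equals
\[
N(k):=(2+2\eps^2)(\rho-1)-\eps^2S(k,\eps)+\beta_0kR(k,\eps).
\]
We first arrange that $N(1)=0\ne N'(1)$. If $\rho>1$, we take $\beta_0=0$ and choose $\eps$ by the intermediate value theorem. Then $N'(1)=-\eps^2S_k<0$. If $\rho\le1$, we take $\eps=\eps_0$ and solve $N(1)=0$ for $\beta_0$. Then $\beta_0R\ge\eps^2S$, and so $N'(1)>\frac32(\beta_0R-\eps^2S)\ge0$.

Let $\xi_*$ be a point of $\gamma(1,\eps)$ on the hyperplane $\Sigma:=\{u_1=u_4\}$, and let $\delta=\kappa=0$ for now. For $\xi$ near $\xi_*$ and small $\alpha$, let $\tau(\xi)$ be the time close to the period at which $y(\cdot;\xi)$ meets $\Sigma$. On $\Sigma$ we use the coordinates $m$, $\log k$ and $w:=(q,u_2,u_3,v_2,v_3)$. Their increments under $P$ are $(\alpha G_1,G_2,G_3)$, where
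\[
G_1:=\int_0^{\tau(\xi)}\sum_iM_iu_i(\rho-u_i+\beta v_i)\,dt
\]
and $G=(G_1,G_2,G_3)$ is smooth in $(\xi,\alpha)$.

For $\alpha=0$, we have $G_2=-\frac{\eps^2}2m\tau$ by \eqref{cons}. On $\{m=0\}$, the derivative $\partial_wG_3$ is invertible by hyperbolicity, and the zeros of $G_3$ form the curve traced by the orbits $\gamma(k,\eps)$. Along this curve, $G_1=\eps^{-2}\tau N(k)$. Hence $\xi_*$ is a nondegenerate zero of $G$.

For small $\alpha>0$, the restriction of $P$ to $\Sigma$ therefore has a nondegenerate fixed point near $\xi_*$. It is also nondegenerate in $\R^8$, because $P$ takes its values in $\Sigma$. Let $B$ be a small ball around it. With $B$ and $\tau$ kept fixed, all assertions persist for small $\delta$ and $\kappa$.
\qed

\subsection{Domains with narrow necks}

From now on, the objects from Lemma \ref{lem_deg} are fixed.

\begin{lem}\label{lem_dom}
Let $n\ge2$. For small $h>0$ there exist smoothly bounded domains $\Omega_h\subset\R^n$, divided up to a null set into domains $\Omega_h^1,\dots,\Omega_h^4$, numbers $\mu_h>0$, and nonnegative functions $e_1,\dots,e_4\in C^\infty(\overline{\Omega_h})$ with $\sum e_i=1$ and $\partial_\nu e_i=0$, such that the following holds as $h\to0$.
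\begin{enumerate}
\item[\rm(a)] $|\Omega_h^i|\to M_i$, and Poincar\'e's inequality and the embedding $W^{1,2}\subset L^{r_0}$, for some $r_0>2$, hold on $\Omega_h^i$ with constants independent of $h$.
\item[\rm(b)] $\mu_h\to\infty$, $\ \mu_h\|\Delta e_i\|_{L^\infty}\le C$ and $\|e_i-{\bf 1}_{\Omega_h^i}\|_{L^1}\to0$.
\item[\rm(c)] $\mu_h\int_{\Omega_h^i}\Delta\big(\sum_jw_je_j\big)\to\sum_{|j-i|=1}(w_j-w_i)$ for all $w\in\R^4$.
\end{enumerate}
\end{lem}
\proof
Choose $\Psi\in C^\infty(\R)$ which vanishes at $0,1,\dots,4$, is positive between these points, and satisfies $\Psi'>0$ on $(-\infty,0]$ and $\Psi'<0$ on $[4,\infty)$. For some small $l>0$ we can arrange that $\Psi(s)=(s-j)^2$ for $|s-j|\le2l$ and $j=1,2,3$, and that the body $\{i-1<x_1<i,\ |x'|^2<\Psi(x_1)\}$ has volume $M_i$. Let
\[
\Omega_h:=\{(x_1,x')\in\R\times\R^{n-1}:\ |x'|^2<\Psi(x_1)+h^2\},
\]
divided by the planes $x_1=1,2,3$.

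We translate one of the necks to the origin. The map $x'\mapsto x'(x_1+h)/\sqrt{x_1^2+h^2}$ takes the part $0<x_1<2l$ onto a truncated cone, and by homogeneity in $(x,h)$ it is bi-Lipschitz uniformly in $h$. Thus each $\Omega_h^i$ is a union of at most three pieces which are uniformly bi-Lipschitz equivalent to convex sets of bounded diameter, and consecutive pieces overlap in sets whose volume is bounded below. This gives (a).

In the neck we use the oblate spheroidal coordinates
\[
x_1=s\sin\vartheta,\qquad|x'|=\sqrt{s^2+2h^2}\,\cos\vartheta,\qquad\tfrac\pi4<\vartheta\le\tfrac\pi2.
\]
They are orthogonal, and $\partial\Omega_h$ corresponds to $\vartheta=\frac\pi4$. Hence smooth functions of $s$ satisfy the Neumann condition. Their Laplacian is
\[
\Delta F(s)=\frac{(s^2+2h^2)^{\frac{3-n}2}}{s^2+2h^2\sin^2\vartheta}\,\Big((s^2+2h^2)^{\frac{n-1}2}F'(s)\Big)'.
\]
Fix $0\le\eta\in C_0^\infty((-l,l))$ with $\eta=1$ near $0$, and set
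\[
F(s):=\frac1{N_h}\int_{-\infty}^s\frac{\eta(r)\,dr}{(r^2+2h^2)^{\frac{n-1}2}},
\]
where $N_h$ is chosen so that $F(l)=1$. We extend $F$ by $0$ to the left of the neck and by $1$ to the right. Since $n\ge2$, we have $N_h\to\infty$, and so $F\to{\bf 1}_{\{x_1>0\}}$ almost everywhere. Moreover, $N_h\Delta F$ is bounded and tends to $|x|^{1-n}\eta'(|x|\,{\rm sgn}\,x_1)$. Its integrals over the left and right sides thus tend to $\omega$ and $-\omega$, where $\omega$ is the solid angle of the cone $\{x_1>|x'|\}$.

Let $F^1,F^2,F^3$ be these functions for the three necks, and put $F^0:=1$ and $F^4:=0$. Then (b) and (c) hold with $\mu_h:=N_h/\omega$ and $e_i:=F^{i-1}-F^i$.
\qed

\subsection{Persistence of the cycle and proof of Theorem \ref{theo_per}}

Let $T_0:=\min_B\tau$ and $T:=\max_B\tau$. Choose $L$ such that $v_i\le L$ and $u_i\le L(\delta+v_i)$ along $y(t;\xi)$ for all $t\in[0,T]$, $\xi\in B$ and $\kappa\in[0,\kappa_0]$. We consider the closed convex set
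\[
\mathcal C:=\big\{(u,v)\in W^{1,p_0}(\Omega_h)^2:\ 0\le v\le L+2,\ \ 0\le u\le(L+2)(\delta+v)\big\}
\]
and the linear maps
\[
\iota\big((u_i,v_i)_i\big):=\Big(\sum u_ie_i,\sum v_ie_i\Big),\qquad\Pi U:=\Big(\frac1{M_i}\int_{\Omega_h}Ue_i\Big)_{i}.
\]
For $\kappa\in(0,\kappa_0]$ and $U_0\in\mathcal C$ with $\xi:=\Pi U_0\in B$, let $U=(u,v)$ be the solution of \eqref{scaled} in $\Omega_h$ with $U(0)=U_0$, $\mu=\mu_h$ and $\beta=\beta(\xi)$. It is global by Theorem \ref{theo_global}. In what follows, constants and terms $o(1)$ for $h\to0$ are uniform in $U_0$ and $\kappa$.

\begin{lem}\label{lem_approx}
For small $h$, the solutions $U$ are uniformly bounded on $\Omega_h\times[0,T]$, and
\[
U(t)\in\mathcal C\quad\text{for }t\in[T_0,T],\qquad\sup_{t\in[0,T]}|\Pi U(t)-y(t;\xi)|=o(1).
\]
\end{lem}
\proof
Put $s:=\delta+v$ and $z:=u/s$. Let $T'\in(0,T]$ be maximal such that $v,z\le L+3$ on $[0,T']$.

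{\it Step 1: the initial layer.} Testing the second equation with $v$ and then the first with $u$ gives $\mu\int_0^{T'}\!\int|\nabla U|^2\le C$. Since $\mu\int|\nabla e_i|^2=-\mu\int e_i\Delta e_i\le C$, testing with $e_i$ shows that $|\Pi U(t)-\xi|\le C\sqrt t$ on $[0,T']$. If $T'>\mu^{-1/2}$, we can choose $t_1\in(0,\mu^{-1/2})$ with $\int|\nabla U(t_1)|^2\le C\mu^{-1/2}$. By Lemma \ref{lem_dom} (a) and (b), then
\begin{equation}\label{layer}
\|U(t_1)-\iota y(t_1;\xi)\|_{L^2}=o(1).
\end{equation}

{\it Step 2: comparison in $L^2$.} Let $(\tilde u,\tilde v):=\iota y(\cdot;\xi)$, and let $r_1,r_2$ be the residuals of this pair in \eqref{scaled}. Writing the cross-diffusion term as $\mu[(2\delta+\tilde v)\Delta\tilde u-\tilde u\Delta\tilde v]$, we see from Lemma \ref{lem_dom} and \eqref{ode} that the $r_j$ are bounded and have integral $o(1)$ over each $\Omega_h^i$. Therefore
\[
\Big|\int r_j\zeta\Big|\le o(1)\|\zeta\|_{L^2}+C\|\nabla\zeta\|_{L^2}\qquad\text{for all }\zeta\in W^{1,2}(\Omega_h).
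\]
On $(0,T')$, the differences $\varphi:=u-\tilde u$ and $\psi:=v-\tilde v$ satisfy
\begin{align*}
\frac12\frac d{dt}\int\psi^2+\delta\mu\int|\nabla\psi|^2&\le C\int(\varphi^2+\psi^2)+\Big|\int r_2\psi\Big|,\\
\frac12\frac d{dt}\int\varphi^2+2\delta\mu\int|\nabla\varphi|^2&\le\mu\int(u\nabla\psi-\psi\nabla\tilde u)\cdot\nabla\varphi-\frac\mu2\int\varphi^2\Delta\tilde v\\
&\quad+C\int(\varphi^2+\psi^2)+\Big|\int r_1\varphi\Big|.
\end{align*}
Here $\mu\Delta\tilde u$ and $\mu\Delta\tilde v$ are bounded. From $\int\psi^2|\nabla\tilde u|^2=-\int\tilde u(\psi^2\Delta\tilde u+2\psi\nabla\psi\cdot\nabla\tilde u)$ we obtain
\[
\mu\int\psi^2|\nabla\tilde u|^2\le C\int\psi^2+C\mu\int|\nabla\psi|^2.
\]
For a large constant $C_2$, the function $\mathcal Y:=\int(\varphi^2+C_2\psi^2)$ thus obeys $\mathcal Y'\le C\mathcal Y+o(1)$. Together with \eqref{layer}, this yields
\begin{equation}\label{L2}
\|U(t)-\iota y(t;\xi)\|_{L^2}=o(1)\qquad\text{whenever }\mu^{-1/2}<t\le T'.
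\end{equation}

{\it Step 3: pointwise bounds.} For $w\in\{v,z\}$ and $l\ge0$, let
\[
w_l:=\Big(w-L-2+\frac tT-l\Big)_+,\qquad A_l:=\{w_l>0\}\subset\Omega_h\times(0,T').
\]
On $A_0$ we have $w>L+1$, whereas $\tilde v\le L$ and $\tilde u\le L(\delta+\tilde v)$. So $|\varphi|+|\psi|$ is bounded below by a positive constant on $A_0$, and \eqref{L2} gives $|A_0|=o(1)$.

Up to bounded reaction terms, the system reads $u_t=\mu\delta\Delta u+\mu\nabla\cdot(s^2\nabla z)$ and $s_t=\mu\delta\Delta s$. Testing these equations with $2z_l$ and $z_l^2-2zz_l$, respectively, we find
\[
\frac d{dt}\int sz_l^2+2\mu\int s(\delta+s)|\nabla z_l|^2\le C\int z_l.
\]
Likewise, $\frac d{dt}\int v_l^2+2\mu\delta\int|\nabla v_l|^2\le C\int v_l$. As $w_l(\cdot,0)=0$, Lemma \ref{lem_dom} (a) and interpolation provide $r>2$ with
\[
\|w_l\|_{L^r(\Omega_h\times(0,T'))}^2\le C\iint w_l\le C\|w_l\|_{L^r(\Omega_h\times(0,T'))}|A_l|^{1-\frac1r}.
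\]
Consequently $|A_{l'}|\le C(l'-l)^{-r}|A_l|^{r-1}$ for $l'>l$. Since $r-1>1$, Stampacchia's iteration lemma \cite[Lemma II.B.1]{KS} shows that $|A_l|=0$ for $l=C|A_0|^{1-2/r}$. Thus
\[
v,\,z\le L+2-\frac tT+o(1)\qquad\text{on }\Omega_h\times[0,T'].
\]
For small $h$ this forces $T'=T$ and $U(t)\in\mathcal C$ for $t\in[T_0,T]$. The estimate for $\Pi U$ follows from Step 1, \eqref{L2} and $\Pi\iota={\rm id}+o(1)$.
\qed

\proofof{Theorem \ref{theo_per}}
Let $b$ be so large that Lemma \ref{lem_deg} applies with $\alpha=1/b$, and let $\kappa\in(0,\kappa_0]$. The set $\mathcal O:=\{U_0\in\mathcal C:\ \Pi U_0\in{\rm int}\,B\}$ is relatively open in $\mathcal C$. By Lemmas \ref{lem_loc}, \ref{lem_reg} and \ref{lem_approx}, the map
\[
\mathcal S:\overline{\mathcal O}\to\mathcal C,\qquad\mathcal S(U_0):=U(\tau(\Pi U_0)),
\]
is continuous with relatively compact range. The same holds for $\iota P\Pi$.

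At a relative boundary point $U_0$ of $\mathcal O$ we have $\xi=\Pi U_0\in\partial B$. By Lemma \ref{lem_approx}, $\Pi$ maps every convex combination of $\mathcal S(U_0)$ and $\iota P(\xi)$ to $P(\xi)+o(1)$. On the other hand, $|P(\xi)-\xi|$ has a positive lower bound for $(\xi,\kappa)\in\partial B\times[0,\kappa_0]$. We may thus fix $h$, independently of $\kappa$, so that the linear homotopy from $\mathcal S$ to $\iota P\Pi$ has no fixed point on the boundary of $\mathcal O$, and that from $\Pi\iota P$ to $P$ has none on $\partial B$. The homotopy and commutativity properties of the fixed point index for compact maps in convex sets \cite[\S12]{GD} give
\[
{\rm ind}(\mathcal S,\mathcal O)={\rm ind}(\iota P\Pi,\mathcal O)=\deg({\rm id}-\Pi\iota P,B,0)=\deg({\rm id}-P,B,0)\ne0.
\]

Hence $\mathcal S$ has a fixed point, which generates a time-periodic solution of \eqref{scaled} with the constant $\beta>0$ from \eqref{beta}. Both components are nontrivial because $\Pi U_0\in B$, and so they are positive. By Lemmas \ref{lem_deg} and \ref{lem_approx}, the difference of the means of $v$ over $\Omega_h^1$ and $\Omega_h^4$ takes both signs, provided that $h$ was chosen small enough. The solution is therefore neither stationary nor homogeneous. We return to \eqref{prob} by means of \eqref{back}.

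If $\rho>1$, then $\beta=\kappa$ can be prescribed freely in $(0,\kappa_0]$ without changing $\Omega_h$, $d_1$ or $d_2$. By \eqref{back}, this covers every $\chi\ge ab\mu_h/\kappa_0$.
\qed

\end{document}
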